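\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{\bfseries A short proof of Poisson convergence for large\\
components in the subcritical Norros-Reittu model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Norros-Reittu model, vertices carry i.i.d.\ weights and are joined by
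Poisson numbers of edges with means proportional to the products of their
weights. For regularly varying weights in the subcritical regime, Lienau and
Schulte proved that the rescaled numbers of vertices of a given class in the
components converge to a Poisson process. We give a short proof of their
theorem under the same assumptions. It rests on one exponential moment bound,
proved by induction, and on a second moment computation for the pieces into
which a component falls when a vertex is deleted.
\end{abstract}

\section{Introduction and main results}

In many large networks a few vertices have far more neighbours than the rest,
and the tail of the degree distribution is close to a power law; see
\cite{vdH} for background. A standard way to reproduce this in a random graph
is to give each vertex a heavy-tailed weight and to make edges between heavy
vertices more likely. The model of Norros and Reittu \cite{NR} is one of the
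rank-1 inhomogeneous random graphs built on this idea. In its subcritical
regime, the largest components are those that form around the heaviest
vertices.

Lienau and Schulte \cite{LS} turned this picture into a limit theorem. They
count in each component the vertices of a given class, such as all vertices or
the leaves, and show that the rescaled counts converge to a Poisson process.
The purpose of this paper is a simpler proof of that theorem in its full
generality.

The present section contains the model, the statements and a comparison with
earlier arguments. The proofs follow in Section~\ref{sec:proofs}.

Let $\cW=(W_i)_{i\in\N}$ be i.i.d.\ copies of a positive random variable $W$.
Put $[n]=\{1,\dots,n\}$, $L_n=\sum_{i=1}^nW_i$ and
$W_{(n)}=\max_{i\in[n]}W_i$. Given $\cW$, the Norros-Reittu multigraph $G_n$ on
$[n]$ has independent edge multiplicities
\[
  E_n\{x,y\}\sim\mathrm{Poisson}(W_xW_y/L_n),\qquad 1\le x\le y\le n.
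\]
Our standing assumption on the weights is the following.
\begin{itemize}
\item[(W)] The function $t\mapsto\p(W>t)$ is regularly varying with index
$-\beta$ for some $\beta>2$, and $\E[W^2]<\E[W]$.
\end{itemize}

A giant component exists precisely when $\E[W^2]>\E[W]$, see \cite{BJR}, so
(W) places us in the subcritical regime. For subcritical graphs with power-law
degrees, Janson \cite{Janson} showed that the largest component is, to first
order, a constant multiple of the largest degree. Bhamidi and Sakanaveeti
\cite{BS26} recently obtained a result of this type for a rank-1 graph whose
weights are the sizes of percolation clusters in a random recursive tree.
These results concern component sizes, while the theorem of \cite{LS} covers
general counting statistics, which we now describe.

Let $q(n)=F^{-1}(1-1/n)$, where $F^{-1}$ is the quantile function of $W$. The
subscript $\cW$ in $\p_\cW$, $\E_\cW$ and $\Var_\cW$ indicates conditioning on
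the weights. We use $O_\p$ and $o_\p$ in their usual sense, and all limits are
for $n\to\infty$ unless stated otherwise. A path is a sequence of distinct
vertices in which consecutive ones are joined by at least one edge, and
$\cC_n(v)$ is the vertex set of the component of $v$. For each $v\in[n]$ we
are given a set $\cX_n(v)\subseteq\cC_n(v)$, which is a function of $v$ and
$G_n$, and we put $S_n(v)=|\cX_n(v)|$. The assumptions of \cite{LS} on these
sets are as follows.
\begin{itemize}
\item[(A1)] For some constant $\xi>0$,
$\ \max_{v\in[n]}|\E_\cW[S_n(v)]-\xi W_v|=o_\p(q(n))$.
\item[(A2)] For $v\in[n]$ and $x\in\cC_n(v)$, the collection of paths that
start in $v$ and contain $x$ determines whether $x\in\cX_n(v)$.
\end{itemize}
Each component is represented by its heaviest vertex, with ties resolved in
favour of the smallest label, and $V_n^{\max}$ is the set of representatives.
We write $M_p((0,\infty])$ for the space of Radon point measures on
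$(0,\infty]$ with the vague topology. Points at zero are discarded.

\begin{theorem}\label{thm:main}
Assume {\rm(W)}, {\rm(A1)} and {\rm(A2)}. Then
\begin{equation}\label{eq:main}
  \Xi_n=\sum_{v=1}^n\one\{v\in V_n^{\max}\}\,\delta_{S_n(v)/(\xi q(n))}
  \overset{d}{\longrightarrow}\eta_\beta\quad\text{in }M_p((0,\infty]),
\end{equation}
where $\eta_\beta$ is the Poisson process whose intensity measure gives mass
$a^{-\beta}-b^{-\beta}$ to $(a,b]$ for $0<a<b\le\infty$. Moreover,
\begin{equation}\label{eq:uniform}
  \Delta_n=\max_{v\in[n]}\bigg|\one\{v\in V_n^{\max}\}\frac{S_n(v)}{\xi q(n)}
  -\frac{W_v}{q(n)}\bigg|\overset{\p}{\longrightarrow}0.
\end{equation}
\end{theorem}

Statement \eqref{eq:main} is Theorem 1.1 of \cite{LS}, and we derive it from
\eqref{eq:uniform}. The plan of comparing the counts with the weights is that
of \cite{LS}, and was used for degrees in \cite{BS22}. In \cite{LS} it is
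carried out with three estimates. Path counting separates the heavy vertices.
The Poincar\'e inequality and a case analysis of pairs of paths bound the
variance of $S_n(v)$. A tree construction bounds moments of all orders. These
estimates are combined at an intermediate scale $n^{-\gamma}q(n)$, with
different arguments for $\beta\le3$ and $\beta>3$.

Our starting point is to delete $v$. The rest of its component falls into
connected pieces, which we call the \emph{branches} at $v$. By (A2), $S_n(v)$
is a sum of contributions of the branches, up to the vertex $v$ itself. The
contributions of two disjoint vertex sets interact only through the absence of
edges between them, which gives an exact product formula. For a heavy vertex
it then suffices to know that its branches are small in mean square. This
fact, and the smallness of the components without a heavy vertex, both follow
from a single exponential moment bound. No paths have to be counted, and all
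$\beta>2$ are treated at once.

The tools have classical origins. The split into heavy and light vertices, with
a union bound over starting vertices, appears in \cite{Janson}. The induction
in Lemma~\ref{lem:exp} is a form of the generating function recursion for the
total progeny of a branching process; for comparisons of this kind see
\cite{NR,BS26}. An exponent of order $(\log M)/M$ for variables bounded by $M$
is familiar from the Fuk-Nagaev inequalities \cite{FN}. The product formula
adapts the second moment computation for component counts that goes back to
Erd\H{o}s and R\'enyi \cite{ER}; see \cite{LNS} for a continuum version.

Since $W_{(n)}/q(n)$ converges in distribution to a Fr\'echet variable
$Z_\beta$, with $\p(Z_\beta\le z)=\exp(-z^{-\beta})$ for $z>0$, statement
\eqref{eq:uniform} also identifies the limit of the largest count.

\begin{corollary}\label{cor:max}
If {\rm(W)}, {\rm(A1)} and {\rm(A2)} hold, then
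$\max_{v\in V_n^{\max}}S_n(v)/(\xi q(n))\overset{d}{\longrightarrow}Z_\beta$.
\end{corollary}

Corollary 1.2 of \cite{LS} takes the maximum over all $v\in[n]$, but the
restriction to $V_n^{\max}$ is needed in general. For the class of vertices at
distance two from $v$, Theorem 1.3 of \cite{LS} gives $\xi=\E[W^2]/\E[W]<1$.
Yet a neighbour of the heaviest vertex is at distance two from all neighbours
of that vertex in the other branches, and by Lemma~\ref{lem:branches} below
there are $W_{(n)}-o_\p(q(n))$ of these.

The same estimates verify (A1) for the basic example, the component sizes.

\begin{theorem}\label{thm:all}
Under {\rm(W)}, the choice $\cX_n(v)=\cC_n(v)$ satisfies {\rm(A1)} and
{\rm(A2)} with $\xi=\E[W]/(\E[W]-\E[W^2])$. In particular, the size of the
largest component divided by $\xi q(n)$ converges in distribution to
$Z_\beta$.
\end{theorem}

This is the first case of Theorem 1.3 in \cite{LS} and is not needed for
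Theorem~\ref{thm:main}. We do not revisit the other examples in \cite{LS} or
the transfer to related graph models.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We abbreviate $q=q(n)$. Apart from textbook probability, we use only the
following standard facts on regular variation and point processes; see
Proposition 2.6 and Theorems 3.6, 5.2 and 5.3 in \cite{Resnick}. Under (W),
\begin{equation}\label{eq:classical}
  q=n^{1/\beta+o(1)}\qquad\text{and}\qquad
  \Theta_n=\sum_{v=1}^n\delta_{W_v/q}\overset{d}{\longrightarrow}\eta_\beta
  \quad\text{in }M_p((0,\infty]).
\end{equation}
Furthermore, point processes on $(0,\infty]$ converge in distribution if and
only if their integrals of every continuous $f\ge0$ with compact support do.
From \eqref{eq:classical}, $\beta>2$ and the law of large numbers we get, for
every $a>0$,
\begin{equation}\label{eq:orders}
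  \Theta_n((a,\infty])=O_\p(1),\qquad W_{(n)}=O_\p(q),\qquad
  q^2/L_n=o_\p(1).
\end{equation}

As $W$ has a finite moment of some order greater than two, dominated
convergence shows that $\E[W(W+\kappa)(1+W+\kappa)^\kappa]\to\E[W^2]$ for
$\kappa\downarrow0$. By (W) we may therefore fix $\kappa\in(0,1)$ with
\[
  \E[W(W+\kappa)(1+W+\kappa)^\kappa]<(1-\kappa)\E[W].
\]
For $u\in[n]$ and $A\subseteq[n]$ put
\[
  \pi_u=W_u/L_n,\qquad m_u=W_u+\kappa,\qquad
  W(A)=\sum_{u\in A}W_u,\qquad m(A)=\sum_{u\in A}m_u.
\]
The \emph{mass} $m(A)$ controls both weight and size, since $W(A)\le m(A)$ and
$|A|\le m(A)/\kappa$. By the law of large numbers, the $\cW$-measurable event
\[
  \cE_n=\bigg\{\sum_{u=1}^n\pi_um_u(1+m_u)^\kappa\le1-\kappa\bigg\}
\]
satisfies $\p(\cE_n)\to1$.

For $R\subseteq U\subseteq[n]$, let $\cC_U(R)$ be the union of the components
that meet $R$ in the subgraph of $G_n$ induced by $U$, and write
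$\cC_U(v)=\cC_U(\{v\})$. The first lemma bounds an exponential moment of its
mass. The weights are fixed in this lemma, so $M$, $U$ and $R$ may depend on
them.

\begin{lemma}\label{lem:exp}
Let $M>0$ and $t=\kappa\log(1+M)/M$, and let $U\subseteq[n]$ be such that
$m_u\le M$ for all $u\in U$. On $\cE_n$ we have
\begin{equation}\label{eq:step}
  \sum_{u\in U}\pi_u(e^{tm_u}-1)\le(1-\kappa)t
\end{equation}
and, for all $R\subseteq U$,
\begin{equation}\label{eq:exp}
  \E_\cW\big[e^{\kappa t\,m(\cC_U(R))}\big]\le e^{t\,m(R)}.
\end{equation}
\end{lemma}

\begin{proof}
Concavity of the logarithm gives $tx\le\kappa\log(1+x)$ for $0\le x\le M$.
Hence $e^{tm_u}-1\le tm_ue^{tm_u}\le tm_u(1+m_u)^\kappa$ for $u\in U$, and
\eqref{eq:step} follows from the definition of $\cE_n$.

We prove \eqref{eq:exp} by induction on $|U|$, with $M$ fixed. The case
$R=\emptyset$ is trivial. Otherwise, let $N$ be the set of vertices in
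$U\setminus R$ with a neighbour in $R$, so that $\cC_U(R)$ is the disjoint
union of $R$ and $\cC_{U\setminus R}(N)$. Given $\cW$, the set $N$ is
independent of the subgraph induced by $U\setminus R$. It contains the
vertices $u\in U\setminus R$ independently, with probabilities
$1-e^{-W(R)\pi_u}\le m(R)\pi_u$. Conditioning on $N$ and using first the
induction hypothesis and then \eqref{eq:step}, we obtain
\[
  \E_\cW\big[e^{\kappa t\,m(\cC_{U\setminus R}(N))}\big]
  \le\E_\cW\big[e^{t\,m(N)}\big]
  \le\prod_{u\in U\setminus R}\big(1+m(R)\pi_u(e^{tm_u}-1)\big)
  \le e^{(1-\kappa)t\,m(R)}.
\]
Multiplying by $e^{\kappa t\,m(R)}$ completes the induction.
\end{proof}

Let $G_n-v$ be the graph obtained by deleting $v$, and let $\cB(v)$ be the set
of branches at $v$, that is, of vertex sets of those components of $G_n-v$
that contain a neighbour of $v$. The branches partition
$\cC_n(v)\setminus\{v\}$. The next lemma shows that they are small on the
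scale $q$, even if $v$ is heavy.

\begin{lemma}\label{lem:branches}
Under {\rm(W)},
\[
  \sigma_n=\sum_{u=1}^n\pi_u\E_\cW\big[m(\cC_n(u))^2\big]=o_\p(q)
  \quad\text{and}\quad
  D_n=\max_{v\in[n]}\E_\cW\bigg[\sum_{B\in\cB(v)}m(B)^2\bigg]=o_\p(q^2).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exp} with $U=[n]$ and $M=W_{(n)}+\kappa$. Since
$x^2/2\le e^x-1$ for $x\ge0$, on $\cE_n$ we have
\[
  \frac{(\kappa t)^2}{2}\,\sigma_n
  \le\sum_{u=1}^n\pi_u\big(\E_\cW\big[e^{\kappa t\,m(\cC_n(u))}\big]-1\big)
  \le\sum_{u=1}^n\pi_u(e^{tm_u}-1)\le t.
\]
Thus $\sigma_n\le2\kappa^{-3}M/\log(1+M)$ on $\cE_n$. This is $o_\p(q)$,
because $M=O_\p(q)$ and $M\to\infty$ almost surely.

Every branch at $v$ is the component in $G_n-v$ of some neighbour $u$ of $v$,
and this component is contained in $\cC_n(u)$. Given $\cW$, the event that $u$
is a neighbour of $v$ is independent of $G_n-v$ and has probability at most
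$W_v\pi_u$. Summing over $u$ gives $D_n\le W_{(n)}\sigma_n=o_\p(q^2)$.
\end{proof}

Small branches force $S_n(v)$ to concentrate. This is the only place where
(A1) and (A2) are used.

\begin{lemma}\label{lem:conc}
Under {\rm(W)}, {\rm(A1)} and {\rm(A2)},
$\ \max_{v\in[n]}\E_\cW|S_n(v)-\xi W_v|=o_\p(q)$.
\end{lemma}

\begin{proof}
Fix $v$. For non-empty $B\subseteq[n]\setminus\{v\}$ put
\[
  Y_B=\one\{B\in\cB(v)\}\,|\cX_n(v)\cap B|\le\one\{B\in\cB(v)\}\,m(B)/\kappa,
\]
and let $\partial B$ be the set of pairs $\{x,y\}$ with $x\in B$ and
$y\in[n]\setminus(B\cup\{v\})$. The set $B$ is a branch if and only if it
induces a connected subgraph, contains a neighbour of $v$, and no pair in
$\partial B$ carries an edge. In that case, every path that starts in $v$ and
contains a vertex of $B$ stays in $B\cup\{v\}$. So (A2) yields
\[
  Y_B=\varphi_B\,\one\{\text{no pair in }\partial B\text{ carries an edge}\},
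\]
where $\varphi_B$ is a function of the $E_n\{x,y\}$ with $x\in B$ and
$y\in B\cup\{v\}$.

Let $A\ne B$ be two such sets. If they intersect, they cannot both be
branches, and $Y_AY_B=0$. If they are disjoint, then $\varphi_A$, $\varphi_B$
and the multiplicities on $\partial A\cup\partial B$ involve three disjoint
families of pairs and are independent given $\cW$. Moreover,
$\partial A\cap\partial B$ consists of the pairs between $A$ and $B$, which
carry no edge with probability $e^{-W(A)W(B)/L_n}$. This factor occurs twice
in $\E_\cW[Y_A]\E_\cW[Y_B]$ but only once in $\E_\cW[Y_AY_B]$. Hence
\begin{equation}\label{eq:product}
  \E_\cW[Y_AY_B]=e^{W(A)W(B)/L_n}\,\E_\cW[Y_A]\,\E_\cW[Y_B].
\end{equation}

Now let $T=\sum_{B\colon m(B)\le q}Y_B$, so that $0\le T\le S_n(v)$. By
\eqref{eq:product},
\[
  \E_\cW[T^2]\le\sum_B\E_\cW[Y_B^2]+e^{q^2/L_n}\,\E_\cW[T]^2,
\]
and therefore
\[
  \Var_\cW(T)\le\frac{D_n}{\kappa^2}+\big(e^{q^2/L_n}-1\big)\E_\cW[S_n(v)]^2.
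\]
The sum $T$ misses only $v$ and the branches of mass greater than $q$. Each
such branch $B$ has at most $m(B)^2/(\kappa q)$ vertices, so
\[
  \E_\cW[S_n(v)-T]\le1+\frac{D_n}{\kappa q}.
\]
By (A1) and \eqref{eq:orders}, $\max_v\E_\cW[S_n(v)]=O_\p(q)$. Together with
$q^2/L_n=o_\p(1)$ and Lemma~\ref{lem:branches}, the last two displays give
\[
  \E_\cW\big|S_n(v)-\E_\cW[S_n(v)]\big|
  \le\sqrt{\Var_\cW(T)}+2\,\E_\cW[S_n(v)-T]=o_\p(q)
\]
uniformly in $v$. Finally, (A1) allows us to replace $\E_\cW[S_n(v)]$ by
$\xi W_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with \eqref{eq:uniform}. Fix $\varepsilon>0$ and split $[n]$ into the
heavy vertices $H=\{v\colon W_v>\varepsilon q\}$ and the light vertices
$U=[n]\setminus H$.

If $v\in H$ is not in $V_n^{\max}$, its component contains a second heavy
vertex, so some branch at $v$ has mass greater than $\varepsilon q$. By
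Markov's inequality,
\begin{multline}\label{eq:heavy}
  \p_\cW\big(\exists v\in H\colon v\notin V_n^{\max}\text{ or }
  |S_n(v)-\xi W_v|>\varepsilon q\big)\\
  \le|H|\bigg(\frac{D_n}{(\varepsilon q)^2}
  +\max_{v\in[n]}\frac{\E_\cW|S_n(v)-\xi W_v|}{\varepsilon q}\bigg).
\end{multline}
This is $o_\p(1)$ by Lemmas~\ref{lem:branches} and~\ref{lem:conc}, since
$|H|=O_\p(1)$ by \eqref{eq:orders}.

For the light vertices, apply Lemma~\ref{lem:exp} to $U$ with
$M=\varepsilon q+\kappa$, and put $K=(\beta+2)/\kappa^2$. Note that
$e^{tM}=(1+M)^\kappa$. On $\cE_n$, Markov's inequality and \eqref{eq:exp} give
\begin{equation}\label{eq:light}
  \p_\cW\big(\exists v\in U\colon m(\cC_U(v))>KM\big)
  \le n\,e^{tM-\kappa tKM}\le n(1+M)^{-\beta-1},
\end{equation}
which tends to zero by \eqref{eq:classical}.

By bounded convergence, the events in \eqref{eq:heavy} and \eqref{eq:light}
have unconditional probability tending to zero. Suppose that neither occurs.
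Then each $v\in H$ contributes at most $\varepsilon/\xi$ to the maximum in
\eqref{eq:uniform}. Each $v\in U$ has $W_v/q\le\varepsilon$. If in addition
$v\in V_n^{\max}$, then all vertices of its component are light, so
$\cC_n(v)=\cC_U(v)$ and $S_n(v)\le KM/\kappa$. Since $M\le2\varepsilon q$ for
large $n$, we conclude that
\[
  \p\Big(\Delta_n\le\varepsilon\max\Big\{1,\frac1\xi,
  \frac{2K}{\kappa\xi}\Big\}\Big)\to1.
\]
As $K$ does not depend on $\varepsilon$, this proves \eqref{eq:uniform}.

To deduce \eqref{eq:main}, let $f\ge0$ be continuous with compact support in
$(0,\infty]$, and set $f(0)=0$. Then $f$ vanishes on $[0,2a]$ for some $a>0$
and is uniformly continuous on $[0,\infty)$, with modulus of continuity
$\omega$, say. If $\Delta_n\le a$, the vertices with $W_v\le aq$ contribute to
neither of the integrals below, and hence
\[
  \bigg|\int f\,d\Xi_n-\int f\,d\Theta_n\bigg|
  \le\Theta_n((a,\infty])\,\omega(\Delta_n).
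\]
The right-hand side is $o_\p(1)$ by \eqref{eq:orders} and \eqref{eq:uniform}.
Now \eqref{eq:classical} shows that $\int f\,d\Xi_n$ converges in distribution
to $\int f\,d\eta_\beta$, which proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

Assumption (A2) is trivial here, and the last assertion follows from
Corollary~\ref{cor:max} once (A1) is known. To prove (A1), put
\[
  \chi=\sum_{u=1}^n\pi_u\E_\cW|\cC_n(u)|\qquad\text{and}\qquad
  \chi_v=\sum_{u\ne v}\pi_u\E_\cW|\cC_{[n]\setminus\{v\}}(u)|.
\]
Conditioning on $G_n-v$ and summing over its components $C$, we have
\[
  \E_\cW|\cC_n(v)|=1+\E_\cW\bigg[\sum_C|C|\big(1-e^{-W_vW(C)/L_n}\big)\bigg].
\]
We use $|1-e^{-x}-x|\le x^2$ for $x\ge0$ and write
$W(C)/L_n=\sum_{u\in C}\pi_u$. With $|C|\,W(C)\le m(C)^2/\kappa$, this gives
\[
  \big|\E_\cW|\cC_n(v)|-1-W_v\chi_v\big|
  \le W_v\,\frac{W_{(n)}\sigma_n}{\kappa L_n}.
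\]
Deleting $v$ affects only its own component, so
\[
  0\le\chi-\chi_v\le\frac{\E_\cW[m(\cC_n(v))^2]}{\kappa L_n}.
\]
Take $U=[n]$ and $M=W_{(n)}+\kappa$ in Lemma~\ref{lem:exp}. With probability
tending to one, $\cE_n$ holds and $tM\ge1$. In that case \eqref{eq:exp} and
Jensen's inequality give $\E_\cW[e^{\kappa m(\cC_n(v))/M}]\le e$, and thus
$\E_\cW[m(\cC_n(v))^2]\le2eM^2/\kappa^2$, for all $v$. By \eqref{eq:orders}
and Lemma~\ref{lem:branches}, these bounds combine to
\begin{equation}\label{eq:mean}
  \E_\cW|\cC_n(v)|=1+W_v(\chi+r_v),\qquad\max_{v\in[n]}|r_v|=o_\p(1).
\end{equation}
Multiplying by $\pi_v$ and summing over $v$ yields
$\chi=1+\rho_n\chi+o_\p(1)$, where $\rho_n=\sum_v\pi_vW_v$ converges almost
surely to $\E[W^2]/\E[W]<1$. Hence $\chi$ converges in probability to
$\xi=\E[W]/(\E[W]-\E[W^2])$. Inserting this into \eqref{eq:mean} and using
$W_{(n)}=O_\p(q)$ proves (A1). \qed

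\end{document}
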